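\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fA}{\mathfrak A}
\newcommand{\tors}{{\mathrm{tors}}}
\newcommand{\ab}{{\mathrm{ab}}}
\newcommand{\Nm}{\mathrm N}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
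\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Stark conjectures and divisorial support]{Stark conjectures for CM curves\\ and symbols with support of rank at most one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{S:Intro}

Bloch \cite{Bl} used torsion points to produce elements in $K_2$ of a CM elliptic curve, and related their regulators to the $L$-function. Deninger extended this to curves of Shimura type, or type (S), in \cite{D1}, and to the Hecke characters of any complex quadratic field in \cite{D2}. Stopple \cite{St} split the regulator according to the characters of a Galois group and stated an \lq elliptic Stark conjecture\rq. He proved it when the curve is of type (S) and the extension is abelian over the CM field. His theorem assumes the \lq Dimension conjecture\rq, that $\Q K_2(E_M)=\Q\otimes K_2(E_M)$ has dimension $[M:\Q]$.

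That hypothesis is what lets one pass from particular symbols to arbitrary ones. In this paper we prove the bounds that replace it for symbols supported on torsion points and, apart from finitely many characters, for symbols supported on a group of rank one. The curve, the field and the character are arbitrary.

Let $E$ be an elliptic curve over a number field $F$, with complex multiplication by the ring of integers $\cO$ of $K$. Let $\psi$ be its Hecke character, a character of $H=FK$. Let $M\supseteq H$ be finite and Galois over $F$ with group $G$. There is a regulator map $\lambda:\Q K_2(E_M)\to M_\R$, whose target has a rational structure $M_\Q$ of dimension $[M:\Q]$. Given a $\Q[G]$ homomorphism $f:M_\Q\to\Q K_2(E_M)$ and a representation $V$ of $G$ with character $\chi$, put
\[
A(E,\chi,f)=\frac{\det\bigl(\lambda\circ f\mid\Hom_G(V^*,M_\C)\bigr)}{c(E,\chi)},
\]
where $c(E,\chi)$ is the leading coefficient of $L(s,E\otimes\chi)$ at $s=0$. The conjecture says that
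\begin{equation}\label{E:stark}
A(E,\chi,f)^\sigma=A(E,\chi^\sigma,f)\qquad\text{for all }\sigma\in\mathrm{Aut}(\C).
\end{equation}
In \cite{St}, $f$ is an isomorphism supplied by the Dimension conjecture.

The function $L(s,E\otimes\chi)$ belongs to the following representation of the Weil group of $K$:
\[
\rho_\chi=
\begin{cases}
\Ind_F^K(\psi\otimes\chi)\oplus\Ind_F^K(\overline\psi\otimes\chi)&\text{if }K\subseteq F,\\
\Ind_H^K(\psi\otimes\chi)&\text{if }K\nsubseteq F.
\end{cases}
\]
We call the \emph{pair} $(E,\chi)$ of type (S) if $\rho_\chi$ is a sum of Hecke characters. All the pairs in Stopple's theorem are of this kind.

An element of $\Q K_2(E_{\Qb})$ has \emph{support in} a subgroup $\Gamma$ of $E(\Qb)$ if it is a linear combination of symbols $\{g,g'\}$ with $\dv g$ and $\dv g'$ supported on $\Gamma$. Write $\cT(E_M)$ for the elements of $\Q K_2(E_M)$ with support in $E_\tors$. The orders of the torsion points are not restricted.

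\begin{theorem}\label{T:main}
For any $E$, $F$ and $M$ as above:
\begin{enumerate}
\item The map $\lambda$ is injective on $\R\otimes\cT(E_M)$. The dimension of $\cT(E_M)$ is $[M\cap K^\ab:\Q]$ if the Hecke character of $E_M$ factors through the norm to $K$, and $0$ if it does not.
\item Equation \eqref{E:stark} holds for every $\chi$ and every $f$ with values in $\cT(E_M)$.
\item There is such an $f$ with $A(E,\chi,f)=1$ for all pairs $(E,\chi)$ of type (S). For all other pairs, $A(E,\chi,f)=0$ for every such $f$.
\end{enumerate}
\end{theorem}

The other approach mentioned in \cite{St} is to use points of infinite order, as Goncharov and Levin do in \cite{GL}. Our second theorem shows that one such point, together with all its multiples, torsion translates and division points, affects only finitely many characters.

\begin{theorem}\label{T:rankone}
Let $P\in E(\Qb)$, and let $\Gamma$ be the group of points having a nonzero multiple in $\cO P$. There is a finite Galois extension $k'$ of $F$ with these properties.
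\begin{enumerate}
\item Every element of $\Q K_2(E_{\Qb})$ with support in $\Gamma$ is the sum of an element with support in $E_\tors$ and an element of $\Q K_2(E_{k'})$.
\item Let $M$ be arbitrary, and let $\chi$ be an irreducible character which does not factor through $\Gal(k'/F)$. Then \eqref{E:stark} holds for every $f$ whose values have support in $\Gamma$. Some such $f$ has $A(E,\chi,f)\ne0$ if and only if $(E,\chi)$ is of type (S).
\end{enumerate}
\end{theorem}

For a pair of type (S), the existence of \emph{some} symbols with the right regulator follows from \cite{D2}, and we reprove it only in order to fix the Galois action. Later work on the Tamagawa number conjecture, such as \cite{Ki}, also takes place inside the span of chosen elements. What is new here, as far as I know, are the upper bounds, which hold in $K_2$ itself. They give \eqref{E:stark} for every choice of symbols, and they identify exactly which characters can be reached. Theorem \ref{T:main}(1) is an analog of the theorem of Bass \cite{Ba} on cyclotomic units. Theorem \ref{T:rankone} lies deeper.

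These results fall short of the full conjecture. We do not prove the Dimension conjecture for all of $K_2$, and for pairs not of type (S) we obtain no formula for the $L$-value.

In \S\ref{S:Analysis} we describe the regulator and the action of isogenies. In \S\ref{S:Torsion} we bound the space of torsion symbols by means of the uniqueness theorem for Tate's zeta distributions, and in \S\ref{S:Abelian} we show that the bound is attained. Theorem \ref{T:main} is proved in \S\ref{S:Stark}. In \S\ref{S:Infinite} we show that the local heights of the points of $\Gamma$ satisfy only finitely many independent relations beyond the distribution relations, and we deduce Theorem \ref{T:rankone}.

\section{Analytic prerequisites}\label{S:Analysis}

We take $K\subset\Qb\subset\C$, write $G_k=\Gal(\Qb/k)$, and normalize complex multiplications by their action on the tangent space. The finite adeles of $K$ are denoted by $\A$.

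\subsection{The regulator}
Write a complex elliptic curve as $\R\Lambda/\Lambda$, with $\Lambda=H_1(E,\mathbb Z)$. Define an odd function on it by
\[
Z(x)=\frac{d}{ds}\Big|_{s=0}\ \sum_{0\ne w\in x+\Lambda}w|w|^{-2s}\ \in\R\Lambda .
\]
By its functional equation \cite[VIII]{W2} the series continues analytically and vanishes at $s=0$, so the scaling of the metric does not matter. The same equation shows that for $\Lambda=[1,\tau]$ the conjugate of $Z(x)$ is the Kronecker series $A^2(\Lambda)K_{2,1}(x,\Lambda)$ used in \cite{St}. From the definition, every isogeny $\alpha$ satisfies
\begin{equation}\label{E:Zdist}
Z(\alpha x)=\alpha\sum_{t\in\ker\alpha}Z(x+t).
\end{equation}
If $\dv g=\sum a_P(P)$ and $\dv g'=\sum a'_Q(Q)$, the regulator of $\{g,g'\}$ is
\[
r\{g,g'\}=\sum_{P,Q}a_Pa'_Q\,Z(P-Q).
\]
Bloch \cite{Bl} showed that this is well defined on $K_2$ of the function field.

Let $M_\Q$ be the part of $\bigoplus_{\Phi:M\to\C}H_1(E_\Phi,\Q)$ fixed by complex conjugation. Projection identifies it with the sum over the $K$-linear embeddings $\Phi$. If a period is chosen at each embedding, it consists of the vectors with coordinates in $K$, as in \cite{St}. The maps $r$ combine to give the $G$-map $\lambda$.

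\subsection{Isogenies between curves}
Now let $E$ be defined over $\Qb$. Let $\cK=\Q K_2(E)$, the kernel of the tame symbols $T_X$ on $\Q K_2(\Qb(E))$. By Galois descent $\Q K_2(E_M)=\cK^{G_M}$. Let $B$ be the quotient of $\Q K_2(\Qb(E))$ by the symbols with a constant entry. The regulator is defined on $B$, and so are the pullback $\alpha^*$ and the norm $\alpha_*$ along an isogeny.

\begin{lemma}\label{L:B}
The map $\cK\to B$ is injective. Translations act trivially on $B$, and $\alpha\mapsto\alpha_*$ is additive on $\cO$.
\end{lemma}
\emph{Proof.} Suppose $\sum\{c_i,g_i\}$ lies in $\cK$, with the constants $c_i$ multiplicatively independent. Then each $g_i$ is constant, and the sum vanishes because $K_2$ of a number field is torsion \cite{Ga}.

Let $\sum n_i[\alpha_i]$ be one of the divisors $[\alpha+\beta]-[\alpha]-[\beta]$ or $[\tau]-[\mathrm{id}]$ on $E\times E$, where $[\,\cdot\,]$ denotes the graph and $\tau$ is a translation. By the seesaw principle it equals $\dv u$ up to fibers of the two projections, for some function $u$. Regard $u$ as a function on the first factor, over the function field of the second, and apply the reciprocity law for Milnor $K$-theory \cite[\S7.4]{GS} to $\{g,g',u\}$. The graphs contribute $\pm\sum n_i\alpha_{i*}\{g,g'\}$. The other residues are at points of $E(\Qb)$. They are sums of symbols in which one entry is a leading coefficient of $g$ or $g'$, so they vanish in $B$. \qed

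Thus $B$ is a $K$ vector space. Since $\alpha_*\alpha^*=\deg\alpha$, the norm $\alpha_*$ is bijective and equals the pullback by the dual isogeny. It therefore preserves $\cK$, and also the subspace $\cT$ of elements with support in $E_\tors$. By \eqref{E:Zdist} we have $r(\alpha^*\xi)=(\deg\alpha)\alpha^{-1}r(\xi)$, and so
\begin{equation}\label{E:rlin}
r(\alpha_*\xi)=\alpha\, r(\xi).
\end{equation}

\section{Torsion divisorial support}\label{S:Torsion}

Divisors will have rational coefficients. The symbol gives a pairing $b(D,D')\in B$ on principal divisors, which is invariant under simultaneous translation. Write $*$ for convolution, $D^-$ for the image of $D$ under $-1$, and $u_W$ for the average of the points of a finite subgroup $W$.

Let $J$ be the space of divisors having degree zero on each coset of $E_\tors$. These divisors are principal. For $D\in J$ choose $W$ with $D*u_W=0$, and put
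\[
e(D)=b(D,(0)-u_W).
\]
For a torsion point $t$ put $e(t)=e((t)-(0))$. Relations like the following appear in \cite{GL} and \cite{Km}.

\begin{lemma}\label{L:e}
Let $D\in J$. Then $e(D)$ is independent of $W$, and its regulator is $Z(D)$. For $D'$ principal, $b(D,D')=e(D*D'^-)$. For an isogeny $\alpha$ and a torsion point $x$,
\begin{equation}\label{E:edist}
e(D)=\alpha_*e(\alpha^*D),\qquad e(\alpha x)=\alpha_*\sum_{t\in\ker\alpha}e(x+t).
\end{equation}
The elements $e(t)$ span $\cT$.
\end{lemma}
\emph{Proof.} By translation invariance, $b(D,D'*u_W)=b(D*u_W,D')=0$. Taking $D'=(0)-u_{W'}$ with $W'\supseteq W$ shows that $e(D)$ is well defined. For general $D'$ we get
\[
b(D,D')=b\bigl(D,D'*((0)-u_W)\bigr)=e(D*D'^-).
\]
The regulator is read off from its definition. The first relation in \eqref{E:edist} is the projection formula applied to $b(\alpha^*D,(0)-u_{\alpha^{-1}W})$. With $\alpha=-1$ it gives $e(-t)=-e(t)$, so $e$ sums to zero over any finite subgroup, and the second relation follows.

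Finally, suppose $g$ and $g'$ have torsion support. Choose $g_X$ in $\Q\otimes\Qb(E)^\times$ with divisor $(X)-(0)$. By Weil reciprocity, Bloch's element $\{g,g'\}-\sum_X\{T_X(g,g'),g_X\}$ lies in $\cT$, and it equals $\{g,g'\}$ in $B$. So $\cT$ is spanned by the $b(D,D')$ with $D,D'$ supported on $E_\tors$, hence by the $e(t)$. \qed

Fix an integer $m\ge3$, and let $L$ be the ray class field of $K$ modulo $m$. Let $U_m$ be the group of $u\in\widehat\cO^\times$ with $u\equiv1\bmod m$. We recall some facts from \cite[II.1]{dS} and \cite[\S15.3]{Ka}.

The curve $\C/m\cO$ has a model $E_0$ over $L$ on which the point $t_0=1$ is rational. Its torsion is defined over $K^\ab$, and $G_L$ acts on it through a surjection onto $U_m$. For $\fa$ prime to $m$, with Artin symbol $\sigma_\fa$, there is an $L$-isogeny $E_0\to E_0^{\sigma_\fa}$ with kernel $E_0[\fa]$, which acts as $\sigma_\fa$ on torsion points of order prime to $\fa$. Replacing $m$ by a multiple replaces $E_0$ by its base change.

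\begin{proposition}\label{P:upper}
$\dim_K\cT(E_{0,L})\le[L:K]$.
\end{proposition}
\emph{Proof.} Let $\Lambda=m\cO$, and let $\cS$ be the space of locally constant, compactly supported functions $\A\to K$. An idele $a$ acts on it by $(a\cdot\theta)(x)=\theta(a^{-1}x)$. For $x\in K$ and a positive integer $l$, send the characteristic function of $x+l\widehat\Lambda$ to $l\,e(x/l)$. By \eqref{E:edist} this defines a $K$-linear surjection $e:\cS\to\cT$ with
\[
e(\alpha\cdot\theta)=\alpha\, e(\theta)\qquad(\alpha\in K^\times).
\]
It is $G_L$-equivariant, with $G_L$ acting on $\cS$ through $U_m$.

Each Galois orbit in $\cT$ is finite, so the invariants and coinvariants of $G_L$ agree. Hence $\Hom_K(\cT(E_{0,L}),\C)$ embeds in the space of distributions on $\A$ which transform by one given character of $K^\times U_m$. This subgroup has index $[L:K]$ in $\A^\times$, so that space is a sum of $[L:K]$ eigenspaces for $\A^\times$.

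On a local field, the distributions transforming by any given quasicharacter form a space of dimension one \cite{W1}. Since $\cS$ is the restricted tensor product of the local spaces, each of our eigenspaces has dimension at most one. \qed

\section{Abelian over complex quadratic}\label{S:Abelian}

We keep $m$, $L$ and $E_0$. The calculation in this section is the one made in \cite{Bl}, \cite{D1} and \cite{St}.

As schemes over $K$, the curves $E_0^{\sigma_\fa}$ and $E_0$ are the same. So the isogeny above is a finite map $[\fa]$ of this $K$-scheme to itself. It acts by the norm on $\cT(E_{0,L})$, and it acts on
\[
L_\Q=\bigoplus_{\sigma\in\Gal(L/K)}H_1(E_0^\sigma,\Q).
\]
By \eqref{E:rlin} it commutes with $\lambda$. For a prime $\ell$ not dividing $\Nm\fa$ it acts as $\sigma_\fa$ on $\Q_\ell\otimes L_\Q$, which is the sum of the Tate modules. Therefore $[\fa\fb]=[\fa][\fb]$, and $[(\alpha)]=\alpha$ for $\alpha\equiv1\bmod m$.

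The $[\fa]$ span a commutative $K$-algebra $\fA$, with one basis element for each ray class. The module $L_\Q$ is free over $\fA$ on the generator $\gamma=1\in K=H_1(E_0,\Q)$. The homomorphisms $\fA\to\C$ are the Hecke characters $\phi$ modulo $m$ of infinity type $(1,0)$ or $(0,1)$. There are $[L:\Q]$ of them, so $\fA$ is a product of fields.

Let $\Theta\in\R\otimes\fA$ be the element with
\[
\phi(\Theta)=L'(0,\phi)\quad\text{for all }\phi,
\]
using primitive $L$-functions. By the functional equation and the Euler product at $s=2$, each $L(s,\phi)$ has a simple zero at $s=0$. So $\Theta$ is invertible.

\begin{proposition}\label{P:abelian}
There is an isomorphism $f_0:L_\Q\to\cT(E_{0,L})$ with $\lambda\circ f_0=\Theta$.
\end{proposition}
\emph{Proof.} Let $\fb$ be an integral ideal prime to $m$. The curve $E_0^{\sigma_\fb}$ has lattice $m\fb^{-1}[\fb]\gamma$, and $t_0^{\sigma_\fb}$ is the class of $[\fb]\gamma$. So $Z(t_0^{\sigma_\fb})$ comes from a sum over the vectors $w=\beta[\fb]\gamma$ with $\beta\in1+m\fb^{-1}$.

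The ideal $\fa=\beta\fb$ runs once through the integral ideals in the ray class of $\fb$. We have $w=[\fa]\gamma$, and $|w|^2$ is proportional to $\Nm\fa$. Adding up the ray classes gives
\[
\lambda(e(t_0))=\frac d{ds}\Big|_{s=0}\sum_{(\fa,m)=1}\frac{[\fa]}{\Nm\fa^{s}}\,\gamma=\varepsilon\,\Theta\gamma,
\qquad \phi(\varepsilon)=\prod_{\fp\mid m}(1-\phi(\fp)).
\]
These products are nonzero, and $\mathrm{Aut}(\C)$ permutes them as it permutes the $\phi$. Hence $\varepsilon\in\fA^\times$. Put $f_0(a\gamma)=a\varepsilon^{-1}e(t_0)$. Then $\lambda\circ f_0=\Theta$, so $f_0$ is injective, and it is onto by Proposition \ref{P:upper}. \qed

\section{Stark conjectures}\label{S:Stark}

We return to arbitrary $E$, $F$ and $M$. Let $S(\chi)$ be the list of one dimensional constituents of $\rho_\chi$, counted with multiplicity.

\begin{proposition}\label{P:general}
There are a $G$-submodule $Y$ of $M_\Q$ and a $G$-isomorphism $f_0:Y\to\cT(E_M)$ such that $\lambda\circ f_0$ is an automorphism of $\R Y$. Its eigenvalues on $\Hom_G(V^*,\C Y)$ are the numbers $L'(0,\phi)$ for $\phi\in S(\chi)$.
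\end{proposition}
\emph{Proof.} If this holds for a field $M'\supseteq M$, we get it for $M$ by taking $\Gal(M'/M)$ invariants. Embed $M$ in $\C$ over $K$ so that $j(E)=j(\cO)$. We enlarge $M$ until $E_M\cong E_{0,M}$, and then adjoin a ray class field $L$ of rational modulus $m$ containing $M\cap K^\ab$. After this $M\cap K^\ab=L$.

All the $e(t)$ on $E_0$ are defined over $K^\ab$, and $G_M$ and $G_L$ have the same image in $\Gal(K^\ab/K)$. Therefore $\cT(E_M)=\cT(E_{0,L})$. Let $Y$ be $L_\Q$, embedded diagonally in $M_\Q$, and take $f_0$ from Proposition \ref{P:abelian}.

To describe the action of $G$, fix an embedding $\Q_\ell\to\C$. The Tate modules give an action of $G_K$ on $M_\C$, and $\C Y$ is the subspace fixed by $G_{K^\ab}$. It is a sum of lines $Y_\phi$, one for each $\phi:\fA\to\C$, with $\sigma_\fa$ acting on $Y_\phi$ by $\phi(\fa)$.

The group $N=\Gal(M/H)$ commutes with $G_K$, so it preserves each $Y_\phi$. An element of $G$ outside $N$ must be followed by complex conjugation to bring it back to the $K$-linear embeddings. It therefore carries $Y_\phi$ to the line belonging to $\fa\mapsto\phi(\overline\fa)$, a character with the same $L$-function. So $Y$ is $G$-stable and $\Theta$ commutes with $G$. Since $\lambda$ is injective on $\cT(E_M)$, it follows that $f_0$ is a $G$-map.

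Write $M_\C=M^+\oplus M^-$ according to the two characters by which $K$ acts. As a representation of $G_K\times N$ we have $M^+=\Ind_H^K(\psi\otimes\C[N])$, so
\[
\Hom_N(V^*,M^+)=\Ind_H^K(\psi\otimes\chi).
\]
The same holds for $M^-$ with $\overline\psi$. If $K\subseteq F$ then $G=N$. Otherwise $M_\C$ is induced from the $N$-module $M^+$. In both cases $\Hom_G(V^*,M_\C)=\rho_\chi$. Thus $\Hom_G(V^*,\C Y)$ is the sum of the $\phi$ in $S(\chi)$, and $\Theta$ acts on each by $L'(0,\phi)$. \qed

\medskip
\emph{Proof of Theorem \ref{T:main}.} The injectivity in (1) is part of the proposition. Taking $F=M$ and $\chi=1$, Frobenius reciprocity shows that $\dim Y$ is twice the number of $\phi$ for which $\phi\circ\Nm_{M/K}$ is the Hecke character of $E_M$. That number is $0$ or $[M\cap K^\ab:K]$.

Any $f$ with values in $\cT(E_M)$ is $f_0\circ u$, where $u$ is a $\Q[G]$ endomorphism of $M_\Q$ with image in $Y$. We claim that
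\[
A(E,\chi,f)=\det\bigl(u\mid\Hom_G(V^*,M_\C)\bigr).
\]
If $(E,\chi)$ is of type (S), then $\Hom_G(V^*,\C Y)$ is the whole space, and $\lambda\circ f_0$ has determinant $\prod L'(0,\phi)=c(E,\chi)$ on it. If not, it is a proper subspace, and both sides are zero.

Since $u$ is defined over $\Q$, the claim implies \eqref{E:stark}. For (3), let $u$ be a $G$-equivariant projection onto $Y$. \qed

\begin{remark}
Suppose $F$ is abelian over $K$, $\cO^\times=\{\pm1\}$, and $E$ is not of type (S). Then $\cT(E_F)=0$. In \cite[\S3]{St} only the regulators were shown to vanish.

On the other hand, let $\eta$ be any odd character of $(\cO/\fa)^\times$, and view it as a character $\chi$ of $\Gal(F(E[\fa])/F)$. Then $\psi\chi=\phi\circ\Nm_{F/K}$, where $\phi((\alpha))=\alpha\eta(\alpha)$, and similarly for $\psi\overline\chi$. So $(E,\chi)$ is of type (S). This settles the example raised in the remark of \cite[\S5]{St}.
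\end{remark}

\section{Points of infinite order}\label{S:Infinite}

We now prove Theorem \ref{T:rankone}. We may assume that $P$ has infinite order.

\subsection{Notation}
Let $k\supseteq H$ be a number field over which $P$ is rational and $E$ has good reduction everywhere. Write $E(\C)=\C/\Lambda$ with $\Lambda$ of covolume one, and let $z\in\C$ represent $P$. The group $G_k$ acts on the points $(z+x)/m$, for $x\in\Q\Lambda$ and $m\ge1$, through affine maps $x\mapsto ux+w$ with $u\in\widehat\cO^\times$ and $w\in\widehat\Lambda$.

By the theory of complex multiplication the $u$ which occur form an open subgroup. By the Kummer theory of Bashmakov and Ribet (see \cite[Theorem 1]{Be}), so do the $w$ which occur with $u=1$. Replacing $P$ by a division point does not change $\Gamma$. After doing this and enlarging $k$, we may assume that the maps which occur are exactly
\begin{equation}\label{E:affine}
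x\mapsto ux+w,\qquad u\in U_c,\quad w\in\widehat\Lambda,
\end{equation}
for some integer $c$. Implied constants below may depend on $E$, $P$, $k$ and $\epsilon>0$.

For each place $v$ of $\Qb$ let $h_v$ be the N\'eron local height, an even function on $E(\Qb)\setminus\{0\}$; see \cite[VI]{Si}. We use the following facts.
\begin{itemize}
\item If $\dv g=\sum a_Q(Q)$, then $\log|g(X)|_v+\sum a_Qh_v(X-Q)$ is constant.
\item For an isogeny $\alpha$, $h_v(\alpha X)=\sum_{S\in\ker\alpha}h_v(X+S)$.
\item For a $G_k$-orbit $O$ of nonzero points,
\[
[k:\Q]\sum_{X\in O}\hat h(X)=\sum_vn_v\sum_{X\in O}h_v(X).
\]
Here $v$ runs over the places of $k$, each extended to $\Qb$, and $n_v$ is the local degree.
\item For finite $v$, $h_v$ vanishes off the kernel of reduction. On the kernel it is $-\log|\cdot|_v$ of the parameter of the formal group. If $v$ lies over the prime $\fp$ of $K$, the torsion in the kernel is $E[\fp^\infty]$.
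\end{itemize}
The \emph{order} of a torsion point will mean its annihilator in $\cO$.

\subsection{Primitive divisors}
This subsection follows the method of Baker, Ih and Rumely \cite{BIR}; compare also Streng \cite{Sg}. Let $O$ be a $G_k$-orbit of torsion points of order $\fn$.

\begin{lemma}\label{L:orbit}
If $\Nm\fn$ is large enough, then $O$ contains a point at distance at most $\Nm\fn^{-1/4}$ from the origin of $\C/\Lambda$, and
\[
\sum_{v\nmid\fn\infty}n_v\sum_{T\in O}h_v(P+T)\ge\Nm\fn^{1/2}.
\]
\end{lemma}
\emph{Proof.} Fix $T_0\in O$. Then $O$ consists of the $uT_0$ with $u$ prime to $\fn$ and $u\equiv1$ modulo $\fn+c\cO$. In particular $\sharp O\gg\Nm\fn^{1-\epsilon}$. Apply inclusion and exclusion to the primes dividing $\fn$ but not $c$. This writes the characteristic function of $O$ as a signed sum of $\ll\Nm\fn^\epsilon$ characteristic functions of cosets
\[
T'+E[\fd],\qquad\fd\mid\fn,\quad T'\in E[c\fd].
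\]
The lattices $\fd^{-1}\Lambda$ lie in finitely many homothety classes. Counting lattice points, the disc of radius $\Nm\fn^{-1/4}$ contains $\pi\,\sharp O\,\Nm\fn^{-1/2}$ points of $O$, with an error $\ll\Nm\fn^{1/4+\epsilon}$. This proves the first assertion.

The sum in the second assertion, taken over all $v$, is $[k:\Q]\,\sharp O\,\hat h(P)$. So it suffices to show that the omitted places contribute $\ll\Nm\fn^\epsilon$.

Let $v$ be infinite. The sum of $h_v$ over any translate of $E[\fd]$ is a local height on $E/E[\fd]$, so it is bounded below uniformly. Choose a nonzero $\beta\in c\fd$ with $\Nm\beta\ll\Nm\fd$. Then $E[\beta]$ is a union of boundedly many cosets of $E[\fd]$, one of which is $T'+E[\fd]$. So the sum of $h_v(P+T)$ over that coset is at most $h_v(\beta P)$ plus a constant. Lower bounds for linear forms in elliptic logarithms \cite{Da} give $h_v(\beta P)\ll\Nm\beta^\epsilon$.

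Now let $v$ lie over $\fp$, where $\fp^j$ exactly divides $\fn$ and $j\ge1$. Let $\pi_\fp$ be a uniformizer of $K_\fp$, and put $\nu=-\log|\pi_\fp|_v$ and $q_j=\sharp(\cO/\fp^j)^\times$. If $h_v(P+T)>0$, then $T=T_v+S$, where $S$ has order $\fp^j$ and $T_v$ is the unique torsion point of order prime to $\fp$ having the same reduction as $-P$.

The point $T_v$ is rational over $k_v$, so $h_v(P+T_v)\ge\nu/[k:K]$. Each of the $q_j$ points $S$ has $h_v(S)=\nu/q_j$, because the formal group is a formal $\cO_\fp$-module of height one. So if $q_j>[k:K]$ we have $h_v(P+T)=h_v(S)$, and the sum over $O$ is at most $\nu$. Only finitely many pairs $(v,j)$ have $q_j\le[k:K]$, and their contribution is bounded. The places dividing $\fn$ thus contribute $\ll\log\Nm\fn$. \qed

\subsection{Relations among local heights}
Let $X_m$ be the coset $z/m+E_\tors$. Pullback by an integer $l$ embeds the divisors on $X_m$ in the divisors on $X_{ml}$. The direct limit, with complex coefficients, is the space $\cS_\C$ of locally constant, compactly supported functions on $\Q\otimes\widehat\Lambda$. A function $\theta$ with period $m\widehat\Lambda$ corresponds to the divisor
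\[
\sum_{x\in\Q\Lambda/m\Lambda}\theta(x)\Bigl(\frac{z+x}m\Bigr).
\]
By the distribution relation, each $h_v$ defines a linear form on $\cS_\C$. Let $\cR$ be the intersection of their kernels. It is stable under $G_k$.

\begin{proposition}\label{P:R}
The space $\cR$ is finite dimensional.
\end{proposition}
\emph{Proof.} By \eqref{E:affine}, $\cR$ is the sum of the subspaces $\cR_\omega$ on which
\[
\theta(x+w)=\omega(w)\theta(x)\qquad(w\in\widehat\Lambda),
\]
as $\omega$ runs over the characters of $\widehat\Lambda$. Take $\theta\ne0$ in $\cR_\omega$, and let $m$ be the order of $\omega$. View $\theta$ as a divisor on $X_m$. Its support is the union of the fibers $\{Q:mQ=P+T\}$, for $T$ in a finite set $\mathcal X$ of torsion points.

\emph{The finite places.} Let $T\in\mathcal X$ have order $\fn$, and suppose no element of $\mathcal X$ has order a proper multiple of $\fn$. We claim that
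\begin{equation}\label{E:claim}
h_v(P+T)\le-2\log|m|_v\qquad\text{for all }v\nmid\fn\infty.
\end{equation}
We may assume the left side is positive. If $h_v(P+T')>0$ for another torsion point $T'$, then $T'$ has order $\fn\fp^j$ with $j\ge1$, so $T'\notin\mathcal X$. Hence only the fiber over $P+T$ contributes to $h_v(\theta)$.

Choose $Q_0$ in this fiber with $a=h_v(Q_0)$ as large as possible. With the convention $h_v(0)=\infty$, we have $h_v(Q_0+S)=\min(a,h_v(S))$ for $S\in E[m]$. Regard $\omega$ as a character of $E[m]$. Then $h_v(\theta)=0$ says that
\[
0=\sum_{S\in E[m]}\omega(S)\min(a,h_v(S))=\int_0^a\sum_{\substack{S\in E[m]\\ h_v(S)\ge t}}\omega(S)\,dt.
\]
The inner sum is over a subgroup, so it is nonnegative. It equals $1$ when $t$ exceeds $\sum_{S\ne0}h_v(S)=-\log|m|_v$. Hence $a\le-\log|m|_v$, and summing $h_v$ over the fiber gives \eqref{E:claim}.

The same argument at the conjugate places gives \eqref{E:claim} for every conjugate of $T$. For a given $v$, at most one torsion point $T$ of order prime to $v$ has $h_v(P+T)>0$. So Lemma \ref{L:orbit} and the product formula give
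\[
\sum_\fn\Nm\fn^{1/2}\ll1+\log m,
\]
where $\fn$ runs over the distinct orders in $\mathcal X$ which are maximal for divisibility. The product $l$ of these $\Nm\fn$ kills $\mathcal X$. For every $\epsilon$, all but finitely many ideals satisfy $\log\Nm\fn\le\epsilon\Nm\fn^{1/2}$. Therefore
\begin{equation}\label{E:l}
l\ll m^\epsilon .
\end{equation}
In particular each $\cR_\omega$ is finite dimensional, and it remains to bound $m$.

\emph{The infinite place.} Suppose $m$ is large, and scale $\theta$ so that $\max|\theta|=1$. Put $\langle x,y\rangle=\exp(2\pi i\,\mathrm{Im}(\overline xy))$. The $y\in\Q\Lambda$ with $\langle\cdot,y\rangle=\omega^{-1}$ on $\Lambda$ form a coset of $\Lambda$. For such $y$ let
\[
\hat\theta(y)=\sum_{x\in\Q\Lambda/\Lambda}\theta(x)\langle x,y\rangle .
\]
This depends only on $y$ modulo $l\Lambda$. By Fourier inversion $|\hat\theta(y)|\ge1$ for some $y$.

For $u\in U_c$, the function $\theta(ux)$ also lies in $\cR$, with the same $m$ and $l$, and its transform at $\overline uy$ is $\hat\theta(y)$. The order of the torsion point $y/l$ has norm at least $m$. So by the first part of Lemma \ref{L:orbit} we may assume
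\[
|\hat\theta(y)|\ge1,\qquad 0<|y|\le l\,m^{-1/4}.
\]
By \eqref{E:l}, this makes $y$ small.

Let $h$ be the local height at our fixed complex place. By Kronecker's second limit formula, $2\pi h(X)$ is the value at $s=1$ of $\sum_{w\ne0}\langle X,w\rangle|w|^{-2s}$. Thus for $X\notin\Lambda$,
\[
2\pi\sum_{w\in\Lambda/m\Lambda}\omega(w)\,h\Bigl(\frac{X+w}m\Bigr)
=\sum_{y'\in y+\Lambda}\frac{\langle X,y'\rangle}{|y'|^{2s}}\bigg|_{s=1}.
\]
By the theta transformation formula, the right side is
\[
\sum_{y'\in y+\Lambda}\langle X,y'\rangle\frac{e^{-\pi|y'|^2}}{|y'|^2}
+\pi\sum_{w\in\Lambda}\omega(w)\int_1^\infty e^{-\pi t|X+w|^2}\frac{dt}t .
\]
For small $y$ this differs from $\langle X,y\rangle|y|^{-2}$ by $\ll1+|h(X)|$.

We apply this to $X=z+x$, with $x$ representing $T\in\mathcal X$. There are at most $l^2$ such points. Local heights are bounded below, so the distribution relation gives
\[
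|h(P+T)|\ll l^2+|h(lP)|\ll l^2+\hat h(lP)\ll l^2.
\]
Therefore $0=2\pi h(\theta)$ differs from $\langle z,y\rangle\hat\theta(y)|y|^{-2}$ by $\ll l^4$. This gives $m^{1/2}\ll l^6$, which together with \eqref{E:l} bounds $m$. \qed

\subsection{Proof of Theorem \ref{T:rankone}}
Choose an $\cO$-linear map $\delta:E(\Qb)\to K$ with $\delta(P)=1$. For a place $v$ of $\Qb$ put
\[
\mu_v\{g,g'\}=\sum_X\log|T_X(g,g')|_v\,\delta(X)\in\C .
\]
By Abel's theorem this vanishes on symbols with a constant entry, so it is defined on $B$. It vanishes on $\cK$. It is $K$-linear, since tame symbols are compatible with norms. As in \cite{GL}, we have
\[
\mu_v\{g,g'\}=\sum_{Q,Q'}a_Qa'_{Q'}\,h_v(Q-Q')\,\delta(Q-Q'),
\]
where $\dv g=\sum a_Q(Q)$, $\dv g'=\sum a'_{Q'}(Q')$, and the terms with $Q=Q'$ are omitted. To see this, compute leading coefficients with the translates of one local parameter, and express their absolute values through $h_v$. The additive constants drop out by Abel's theorem, and the diagonal terms cancel. In particular, for $D=\sum a_Q(Q)$ in $J$,
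\begin{equation}\label{E:mu}
\mu_v(e(D))=\sum_{Q\ne0}a_Q\,h_v(Q)\,\delta(Q).
\end{equation}

Let $\cS^0\subset\cS_\C$ consist of the divisors of degree zero with coefficients in $K$. For such a divisor $D$ on $X_m$ put $\tilde e(D)=m\,e(D)$, extending $e$ by $K$-linearity. By \eqref{E:edist} this is a well defined $G_k$-map $\tilde e:\cS^0\to B$. Since $\delta=1/m$ on $X_m$, equation \eqref{E:mu} gives $\mu_v\circ\tilde e=h_v$.

Let $J_\Gamma$ be the part of $J$ supported on $\Gamma$. The cosets of $E_\tors$ in $\Gamma$ are the fibers of $\delta$. Suppose $D\in J_\Gamma$ lies on the fiber $\delta=a$ with $a\ne0$, and choose $m$ with $\alpha=ma\in\cO$. Then $\alpha^*D$ lies on $X_m$, and $e(D)=\tilde e(a\,\alpha^*D)$ by \eqref{E:edist}. So $e(J_\Gamma)\subseteq\cT+\tilde e(\cS^0)$. Since every $\mu_v$ vanishes on $\cK$, we get
\begin{equation}\label{E:contain}
\cK\cap e(J_\Gamma)\subseteq\cT+\tilde e(\cS^0\cap\cR).
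\end{equation}

By Proposition \ref{P:R} there is a finite extension $k'$ of $k$, Galois over $F$, such that $G_{k'}$ fixes $\cR$ pointwise. Let $\xi\in\cK$ have support in $\Gamma$, and let $\sigma\in G_{k'}$. Since $\sigma$ moves each point of $\Gamma$ by a torsion point, $\sigma D-D\in J_\Gamma$ for every divisor $D$ on $\Gamma$. The identity
\[
b(\sigma D,\sigma D')-b(D,D')=b(\sigma D-D,\sigma D')-b(\sigma D'-D',D)
\]
and Lemma \ref{L:e} show that $(\sigma-1)\xi\in e(J_\Gamma)$. By \eqref{E:contain}, $(\sigma-1)^2\xi\in\cT$. As the orbit of $\xi$ is finite, this forces $(\sigma-1)\xi\in\cT$. So $\xi$ differs from the average of its $G_{k'}$ conjugates by an element of $\cT$. This is (1).

For (2), let $u$ be the projection of $M_\Q$ onto the rational isotypic component containing $V^*$. This component has no nonzero vector fixed by $G_{k'}$, so it is spanned by the $(\sigma-1)x$ with $\sigma\in G_{k'}$. By what we just proved, $f\circ u$ takes values in $\cT(E_M)$. The numbers $A(E,\chi^\tau,f)$, for $\tau\in\mathrm{Aut}(\C)$, do not change when $f$ is replaced by $f\circ u$. Now apply Theorem \ref{T:main}. \qed

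\begin{remark}
For a group of rank two or more, this argument would need a prime at which a given point reduces to zero while certain points independent of it do not. I do not know how to produce such primes.
\end{remark}

\end{document}
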